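\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{{\rm End}}
\newcommand{\Fun}{{\rm Fun}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\iHom}{\underline{\rm Hom}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\FPdim}{{\rm FPdim}}
\newcommand{\Vect}{{\rm Vec}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title[Exact factorizations via internal Homs]{Exact factorizations and extensions of fusion categories via internal Homs}
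\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Gelaki's theorem that exact sequences of fusion categories with respect to a module category are dual to exact factorizations. The proof uses neither Frobenius--Perron dimensions nor any earlier theorem on exact sequences. We restate exactness as two conditions on internal Homs. Each half of the theorem is then obtained by taking modules over an algebra in a direct sum of module categories.
\end{abstract}

\maketitle

\section{Introduction}

Two subgroups $G_1,G_2$ of a finite group $G$ form an exact factorization when multiplication $G_1\times G_2\to G$ is bijective. Neither subgroup has to be normal, so $G$ need not be an extension of one by the other. Nevertheless, a classical construction of Kac produces from these data an extension of Hopf algebras.

Gelaki \cite{G} found the general form of this phenomenon. He defined exact factorizations $\B=\A\bullet\C$ of fusion categories and compared them with the exact sequences
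\begin{equation}\label{ES}
\A\xrightarrow{\iota}\B\xrightarrow{F}\End(\N)\boxtimes\C
\end{equation}
with respect to an $\A$-module category $\N$. These sequences were introduced by Etingof and Gelaki \cite{EG}, following the case $\N=\Vect$ of Brugui\`eres and Natale \cite{BN}. The main result of \cite{G}, Theorem 4.1 there, says that passing to a suitable dual category turns an exact sequence into an exact factorization, and an exact factorization into an exact sequence.

The proof in \cite{G} is a dimension count, and it rests on four earlier results:
\begin{itemize}
\item the characterization of exactness by the equality $\FPdim(\B)=\FPdim(\A)\FPdim(\C)$ \cite[Theorem 3.4]{EG};
\item the equivalence $\B\boxtimes_\A\N\cong\N\boxtimes\C$ \cite[Theorem 3.6]{EG};
\item the invariance of $\FPdim$ under passage to a dual category;
\item the duality between injective and surjective tensor functors.
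\end{itemize}
Basak and Gelaki \cite[Theorem 5.1]{BG} extended the theorem to finite tensor categories, again building on \cite{EG}; see also the account in \cite[Section 2.3]{MPP}.

Our goal is to prove Gelaki's theorem (Theorem \ref{main} below) without any of these four results. We observe in Proposition \ref{criterion} that (\ref{ES}) is exact precisely when, in the $\B$-module category $\N\boxtimes\C$, the internal Homs out of nonzero objects of $\N$ into nonzero objects do not vanish, and those between objects of $\N$ lie in $\A$. This is just the definition, read off from multiplicities. Given an exact sequence, it yields a single algebra $A\in\A$ that describes both $\N$ and $\N\boxtimes\C$, and taking left $A$-modules gives the factorization. Given a factorization, the relevant internal Hom is $M\ot N^*$, and both conditions are evident. We use only textbook facts about module categories, which are stated in Section 2. The nonsemisimple theorem of \cite{BG} is not treated here.

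Several ingredients have precedents. Lemma \ref{factor} and its proof are Gelaki's, and we use the same dual categories and embeddings as he does. For $\N=\Vect$, Mombelli and Natale \cite[Proposition 7.3]{MN} showed that the dual category is a Deligne product as a linear category. Section 2 of \cite{EG} contains a form of the computation (\ref{chain}), used there for another purpose. It also compares the internal End algebras over $\A$ and over $\B$, in an argument credited to Ostrik. Our contribution is to deduce the whole theorem directly from the internal Hom criterion.

The paper is arranged as follows. Section 2 fixes notation and recalls the definition of an exact sequence. Section 3 treats exact factorizations. Section 4 contains the criterion and the proof of the theorem.

\section{Preliminaries}

We work over an algebraically closed field of characteristic $0$, and follow the conventions of \cite{EGNO} for duals. Functors are linear. Module categories are finite and semisimple, and the action is on the left unless we say otherwise. We write $[U:V]$ for the multiplicity of a simple object $V$ in $U$.

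\subsection{Module categories}\label{modcat}
Let $\B$ be a fusion category and $\M$ a $\B$-module category. The internal Hom $\iHom(N,M)\in\B$ of $N,M\in\M$ is defined by
$$\Hom_\M(X\ot N,M)\cong\Hom_\B(X,\iHom(N,M)),\qquad X\in\B.$$
For an algebra $A$ in $\B$, let $\B_A$, ${}_A\B$ and ${}_A\B_A$ be the categories of right modules, left modules and bimodules. Let ${}_A\M$ be the category of left $A$-modules in $\M$, so that ${}_A(\B_A)={}_A\B_A$. We need two standard theorems.

\smallskip
(A) (Ostrik \cite[Theorem 1]{O}; \cite[Theorem 7.10.1]{EGNO}.) If $\M$ is indecomposable and $0\ne N\in\M$, then $A:=\iHom(N,N)$ is an algebra, and $\iHom(N,-):\M\to\B_A$ is an equivalence of $\B$-module categories.

\smallskip
(B) (\cite[Proposition 7.11.1]{EGNO}; \cite[Theorem 2.18]{ENO}.) If $\M=\B_A$ is semisimple, then $T\mapsto-\ot_AT$ identifies ${}_A\B_A$ with the category of $\B$-module endofunctors of $\M$. This category is multifusion, and it is fusion if and only if $\M$ is indecomposable.

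\smallskip
As in the proof of \cite[Theorem 4.1]{G}, we take the dual category $\B^*_\M$ to be $({}_A\B_A,\ot_A)$. It acts on $\M=\B_A$ from the right. To regard this as a left action, one passes to $\M^\vee:={}_A\B$, which duality identifies with the opposite category of $\M$.

We also record two elementary formulas. First, let $\N$ be a module category over a fusion category $\A$, let $A\in\A$ be an algebra, and let $\C$ be another fusion category. As an $\A$-module category, $\N\boxtimes\C$ is the direct sum of the copies $\N\boxtimes Y$ of $\N$, for $Y\in\Irr(\C)$. Modules in a direct sum are taken summand by summand, so
\begin{equation}\label{sum}
{}_A(\N\boxtimes\C)=({}_A\N)\boxtimes\C.
\end{equation}

Second, if $N,M\in{}_A\B$, then $N^*$ is a right $A$-module, and for $T\in{}_A\B_A$ we have
\begin{equation}\label{adj}
\Hom_{{}_A\B}(T\ot_AN,M)\cong\Hom_{{}_A\B_A}(T,M\ot N^*).
\end{equation}
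Indeed, the bijection $\Hom_\B(T\ot N,M)\cong\Hom_\B(T,M\ot N^*)$ matches left $A$-linear maps with left $A$-linear maps, and $A$-balanced maps with right $A$-linear maps.

\subsection{Exact sequences with respect to a module category}\label{exseq}
Let $\A\subseteq\B$ and $\C$ be fusion categories, and let $\N$ be an indecomposable $\A$-module category. Put $\M:=\N\boxtimes\C$, and identify $\N$ with $\N\boxtimes\one$. We write $\C$ as the second Deligne factor because it acts on $\M$ by right multiplication.

Since $\M$ is the free right $\C$-module category on $\N$, restriction to $\N$ identifies its $\C$-module endofunctors with
$$\Fun(\N,\M)=\End(\N)\boxtimes\C.$$
So a tensor functor $F:\B\to\End(\N)\boxtimes\C$ extending the action functor $\A\to\End(\N)$ amounts to a $\B$-action on $\M$ that commutes with $\C$ and extends the action of $\A$ on the first factor. In these terms, $F(X)$ is the functor $X\ot-:\N\to\M$.

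\begin{definition}[\cite{EG}]
For such an $F$, the sequence (\ref{ES}) is {\em exact with respect to $\N$} if the following hold:
\begin{itemize}
\item $F$ is {\em surjective}: each simple object of $\End(\N)\boxtimes\C$ occurs in some $F(X)$.
\item $\A$ is the {\em kernel} of $F$: we have $F(X)\in\End(\N)$ if and only if $X\in\A$.
\item $F$ is {\em normal}: each $X\in\B$ has a subobject $X_0$ such that $F(X_0)$ is the largest subobject of $F(X)$ lying in $\End(\N)$.
\end{itemize}
\end{definition}

\section{Exact factorizations of fusion categories}

Let $\A,\C$ be fusion subcategories of a fusion category $\B$.

\begin{definition}[\cite{G}]
We write $\B=\A\bullet\C$, and speak of an {\em exact factorization}, if $\A\cap\C=\Vect$ and each simple object of $\B$ occurs in $X\ot Y$ for some $X\in\A$ and $Y\in\C$.
\end{definition}

Taking duals shows that $\B=\A\bullet\C$ is equivalent to $\B=\C\bullet\A$. The next lemma is \cite[Lemma 3.7 and Theorem 3.8]{G}. We repeat its proof for completeness.

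\begin{lemma}\label{factor}
We have $\B=\A\bullet\C$ if and only if the functor $\A\boxtimes\C\to\B$, $X\boxtimes Y\mapsto X\ot Y$, is an equivalence of linear categories.
\end{lemma}

\begin{proof}
Suppose $\A\cap\C=\Vect$, and let $X,X'\in\Irr(\A)$ and $Y,Y'\in\Irr(\C)$. Then
$$\Hom(X\ot Y,X'\ot Y')\cong\Hom(X'^*\ot X,Y'\ot Y^*).$$
Only $\one$ can occur in both $X'^*\ot X$ and $Y'\ot Y^*$, so this space has dimension $\delta_{X,X'}\delta_{Y,Y'}$. Thus the objects $X\ot Y$ are simple and pairwise nonisomorphic. Each of the two conditions in the lemma now says that they exhaust $\Irr(\B)$.

It remains to note that if the functor is an equivalence, then $\A\cap\C=\Vect$. This holds because $Z\boxtimes\one$ and $\one\boxtimes Z$ have isomorphic images for $Z\in\A\cap\C$.
\end{proof}

\begin{remark}
When $\A\cap\C=\Vect$, the simple objects $X\ot Y$ contribute exactly $\FPdim(\A)\FPdim(\C)$ to $\FPdim(\B)$. Hence the definition agrees with the numerical one in the introduction of \cite{G}. We will not use this.
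\end{remark}

\section{Extensions of fusion categories}

\begin{proposition}\label{criterion}
In the setting of Subsection \ref{exseq}, the sequence (\ref{ES}) is exact if and only if the internal Hom of the $\B$-module category $\M=\N\boxtimes\C$ satisfies the following conditions:

(a) $\iHom(N,M)\ne0$ for all $N\in\Irr(\N)$ and $M\in\Irr(\M)$.

(b) $\iHom(N,N')\in\A$ for all $N,N'\in\Irr(\N)$.
\end{proposition}

\begin{proof}
The simple objects of $\Fun(\N,\M)$ are the functors $E_{N,M}$, for $N\in\Irr(\N)$ and $M\in\Irr(\M)$, that send $N$ to $M$ and all other simple objects to zero. Such a functor lies in $\End(\N)$ if and only if $M\in\N$. For $X\in\Irr(\B)$ we have
$$[F(X):E_{N,M}]=[X\ot N:M]=[\iHom(N,M):X].$$
Hence (a) says that $F$ is surjective, and (b) says:
\begin{itemize}
\item[($*$)] if $X\notin\A$ is simple, then no nonzero subobject of $F(X)$ lies in $\End(\N)$.
\end{itemize}
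If $F$ is normal with kernel $\A$, then for a simple $X\notin\A$ the subobject $X_0$ cannot be $X$. So it is zero, which gives ($*$).

Conversely, assume ($*$). Then $F$ is normal, with $X_0$ the largest subobject of $X$ lying in $\A$. Its kernel is $\A$, because a tensor functor out of $\B$ sends no nonzero object to zero.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.1]{G}}]\label{main}
(i) Let (\ref{ES}) be an exact sequence of fusion categories with respect to an indecomposable $\A$-module category $\N$. Then $\A^*_\N$ and $\C$ embed in the fusion category $\B^*_{\N\boxtimes\C}$, and
$$\B^*_{\N\boxtimes\C}=\C\bullet\A^*_\N.$$

(ii) Let $\B=\C\bullet\A$ be an exact factorization of fusion categories. Let $\N=\A_A$ be any indecomposable $\A$-module category, and let $\M:=\B_A=\B\boxtimes_\A\N$. Then there is an exact sequence of fusion categories
$$\A^*_\N\xrightarrow{\iota}\B^*_\M\xrightarrow{F}\End(\N^\vee)\boxtimes\C$$
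with respect to $\N$, regarded as the left $\A^*_\N$-module category $\N^\vee$. In particular, there is an exact sequence
$$\A\xrightarrow{\iota}\B\xrightarrow{F}\End(\A)\boxtimes\C$$
with respect to the $\A$-module category $\A$.
\end{theorem}

\begin{proof}
(i) Put $\M:=\N\boxtimes\C$. Fix $N\in\Irr(\N)$, and set $H:=\iHom(N,-)$ and $A:=H(N)$. By Proposition \ref{criterion}(a), the simple object $N$ generates $\M$ over $\B$. So $\M$ is indecomposable, and $H:\M\to\B_A$ is an equivalence by (A).

By Proposition \ref{criterion}(b), $H$ maps $\N$ into $\A$. Hence $H|_\N$, with the same evaluation maps, is also the internal Hom of $\N$ over $\A$. Applying (A) to $\A$, we see that $H$ restricts to an equivalence $\N\to\A_A$.

Identify $\M=\B_A$ and $\N=\A_A$ in this way, and take left $A$-modules. By (\ref{sum}),
\begin{equation}\label{chain}
\B^*_\M={}_A\M={}_A(\N\boxtimes\C)=({}_A\N)\boxtimes\C=\A^*_\N\boxtimes\C
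\end{equation}
as linear categories. Here $\A^*_\N\boxtimes\one$ is the fusion subcategory ${}_A\A_A\subseteq{}_A\B_A$.

We check that (\ref{chain}) is given by the tensor product. The right action of $\C$ on $\M$ commutes with $\B$. By (B), it is given by a tensor functor $j:\C\to\B^*_\M$ together with isomorphisms of $\B$-module functors $-\ot Y\cong-\ot_Aj(Y)$. Being isomorphisms of module functors, these respect left $A$-actions. So for $X\in\A^*_\N={}_A\N$ and $Y\in\C$ we have, in ${}_A\M$,
$$X\boxtimes Y=(X\boxtimes\one)\ot Y\cong X\ot_Aj(Y).$$
Taking for $X$ the unit object, which is simple, shows that $j$ embeds $\C$ as a fusion subcategory. Lemma \ref{factor} now gives $\B^*_\M=\A^*_\N\bullet\C=\C\bullet\A^*_\N$.

(ii) By Lemma \ref{factor}, the tensor product $\A\boxtimes\C\to\B$ is an equivalence, and by associativity it is one of $(\A,\C)$-bimodule categories. Taking left $A$-modules and using (\ref{sum}), we obtain an equivalence
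\begin{equation}\label{free}
\N^\vee\boxtimes\C\xrightarrow{\ \cong\ }\M^\vee,\qquad N\boxtimes Y\mapsto N\ot Y.
\end{equation}
In particular, $\M$ is semisimple. The unit object $A$ of $\B^*_\M={}_A\B_A$ is simple, since it is simple in ${}_A\A_A$. So by (B), $\B^*_\M$ is a fusion category containing $\A^*_\N={}_A\A_A$.

The left action of $\B^*_\M$ on $\M^\vee={}_A\B$ by $\ot_A$ commutes with right multiplication by $\C$. Under (\ref{free}), the subcategory $\A^*_\N$ acts on the first factor, because $T\ot_A(N\ot Y)\cong(T\ot_AN)\ot Y$. As in Subsection \ref{exseq}, this action defines the functor $F$. By (\ref{adj}), its internal Hom is
$$\iHom(N,M)=M\ot N^*.$$
This object is nonzero when $N$ and $M$ are, and it lies in ${}_A\A_A$ when $N,M\in\N^\vee={}_A\A$. Therefore $\N^\vee$ is indecomposable over $\A^*_\N$, and both conditions of Proposition \ref{criterion} hold. So the sequence is exact.

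The last assertion is the case $A=\one$.
\end{proof}

\begin{remark}
The passage from $\N$ to $\N^\vee$ in (ii) only converts a right action into a left one, and is left implicit in \cite{G}. Exchanging left and right in the proof gives the same sequence for the right $\A^*_\N$-module category $\N$ itself, with $\End(\N)^{\rm op}$ in place of $\End(\N^\vee)$.
\end{remark}

\begin{example}
The sequence in (ii) is the one constructed in the proof of \cite[Theorem 4.1]{G}. For general $\N$, its first two terms cannot be replaced by $\A$ and $\B$. Take $\B=\Vect(S_3)$, $\A=\Vect(\mathbb{Z}/2\mathbb{Z})$, $\C=\Vect(\mathbb{Z}/3\mathbb{Z})$ and $\N=\Vect$. Then $\B=\C\bullet\A$. But a surjective tensor functor $\B\to\End(\N)\boxtimes\C=\C$ would induce a surjective homomorphism $S_3\to\mathbb{Z}/3\mathbb{Z}$, and there is none.
\end{example}

\end{document}
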